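\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,mathrsfs}

\title{Simple piecewise circular curves and their cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\w}{\omega}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\PSp}{\mathsf{PSp}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\begin{abstract}
We determine the moduli space of simple piecewise circular $n$-gons in the Riemann sphere for every $n\ge5$. It is a disjoint union of $2\lfloor (n-3)/2\rfloor$ open balls, distinguished by a sign and by the number of cusps. One of them is the component of simple curves with decreasing curvature, found by Burelle and Kirk for even $n$. The $n$-gons with decreasing curvature, simple or not, also form a disjoint union of balls. In contrast, every finite connected complex is a homotopy retract of a component of some moduli space of generic polygons.
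\end{abstract}

\maketitle

\section{Introduction}

A \emph{circular $n$-gon} is a closed, co-oriented curve in the Riemann sphere formed by $n$ labeled circular arcs, with consecutive arcs tangent at their common endpoint. Cusps are allowed, and an arc may be collapsed to a point. Möbius transformations and \emph{radial translations}, which push a curve a constant distance along its co-orientation, generate an action of $\PSp(4,\bR)$ on circular $n$-gons. All our moduli spaces are quotients by this action.

Burelle and Kirk \cite{BK} introduced three invariant conditions. A polygon is \emph{simple} if no co-oriented circle is tangent to it at two points which are not on a common arc. It has \emph{decreasing curvature} if the circles carrying its arcs are nested, in a sense made precise by the Maslov index. It is \emph{generic} if no co-oriented circle is tangent to it at two non-adjacent vertices, and non-adjacent arcs never lie on tangent co-oriented circles. We write $\mathscr S_n$, $\mathscr D_n$ and $\mathscr P_n$ for the three moduli spaces.

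The main theorem of \cite{BK} states that for even $n$, the simple polygons with decreasing curvature form a connected component of $\mathscr P_n$ homeomorphic to a ball. It is deduced from the work of Fock and Goncharov on positive tuples of flags \cite{FG}. Burelle and Kirk also show that a simple hexagon has increasing or decreasing curvature, and give a simple octagon whose flags are not positive.

We remove the hypotheses on parity and curvature, and classify all simple polygons. A simple polygon is either \emph{positive} or \emph{negative}, and its number of cusps turns out to be invariant under deformation (see Section \ref{sec:leg}). Our main result is:

\begin{thm}\label{thm:main}
Let $n\ge5$. The moduli space $\mathscr S_n$ of simple circular $n$-gons has exactly $2\lfloor (n-3)/2\rfloor$ connected components, and each is homeomorphic to an open ball of dimension $2(n-5)$. There is one component for each sign and each even number $c$ with $2\le c\le n-3$. It consists of the polygons of that sign with $c$ cusps.
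\end{thm}

The theorem of Burelle and Kirk concerns the case $c=2$, and it holds in both parities:

\begin{thm}\label{thm:two}
Let $n\ge5$. The positive simple $n$-gons with two cusps form a connected component of $\mathscr P_n$ homeomorphic to an open ball. For $n\ge6$, they are exactly the simple $n$-gons with decreasing curvature.
\end{thm}

For $n=5$ the curvature condition is vacuous. We can also keep the curvature condition and drop simplicity:

\begin{thm}\label{thm:dec}
Let $n\ge6$. The moduli space $\mathscr D_n$ has exactly $2^{n-1}(n-3)$ connected components, each homeomorphic to an open ball of dimension $2(n-5)$. The simple polygons form one of them.
\end{thm}

It is then natural to ask whether every component of $\mathscr P_n$ is a ball. This fails badly, so the two hypotheses cannot both be dropped.

\begin{thm}\label{thm:wild}
For every finite connected simplicial complex $K$, there are an integer $n$, a connected component $C$ of $\mathscr P_n$, and maps $K\to C\to K$ whose composition is homotopic to the identity.
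\end{thm}

The closest other work concerns light-like polygons in the Einstein universe $\mathrm{Ein}^{1,2}$, whose points are the co-oriented circles. The circles of a polygon with decreasing curvature are the vertices of a future-directed negative light-like polygon in the sense of Tamburelli and Wolf \cite{TW}. For every $n$, they parametrize one component of the moduli space of such polygons by polynomial quartic differentials, a result closely related to Theorem \ref{thm:two}. They find two components for $n=6$, and conjecture that in general the components correspond to those of a moduli space of wild Higgs bundles. Moriani \cite{Mor} characterizes the maximal surfaces bounded by light-like polygons. We count the components on the polygon side: with labeled vertices there are $\lfloor n/2\rfloor-1$ (Corollary \ref{cor:TW}). The algebraic structure of Legendrian polygons is studied in \cite{CO} and \cite{MG}.

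We do not treat the Higgs bundle side of that conjecture. Nor do we describe the pieces into which the genericity condition cuts the components of $\mathscr S_n$ with $c\ge4$.

The proof of Theorem \ref{thm:main} does not use flags. The classical Lagrangian projection of contact geometry turns a simple polygon into a planar polygonal chain in which every chord cuts off a positive signed area. Once the abscissae of the vertices are fixed, these conditions are linear in the ordinates. The key step is that this linear system has a solution as soon as its restriction to any four consecutive vertices does (Theorem \ref{thm:real}). What remains is a combinatorial problem about words of signs.

The paper is organized as follows. Sections \ref{sec:not} and \ref{sec:leg} fix notation, recall the dictionary of \cite{BK}, and discuss cusps. Section \ref{sec:planar} constructs the planar model, and Section \ref{sec:pos} solves the linear system and proves Theorem \ref{thm:main}. Section \ref{sec:dec} treats decreasing curvature. In Section \ref{sec:wild} we derive Theorem \ref{thm:wild} from Mnëv's universality theorem.

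\section{Notation}\label{sec:not}

Let $\V=\bR^4$, with coordinates $(w,x,y,z)$, standard basis $\vec e_1,\dots,\vec e_4$, and symplectic form $\w=w\wedge z-x\wedge y$. For $X,X'\in\bR^2$ we write $X\times X'$ for the determinant.

Let $L,L',L''$ be pairwise transverse Lagrangians. As in \cite{BK}, the \emph{Maslov index} $\M(L,L',L'')\in\{-1,0,1\}$ is half the signature of the form $\vec u\mapsto\w(\vec u,\sigma\vec u)$ on $L'$, where $\sigma=I\oplus-I$ on $L\oplus L''$. It is locally constant, alternating, and a cocycle \cite{LV}.

Let $L_\infty=\{w=x=0\}$. The Lagrangians transverse to $L_\infty$ are
\[L=\{y=\alpha w+sx,\ z=\gamma w-\alpha x\},\qquad \alpha,s,\gamma\in\bR.\]
Such an $L$ is determined by the quadratic form $Q_L=(xy-wz)|_L=sx^2+2\alpha wx-\gamma w^2$ on $\V/L_\infty$. The intersection $L\cap L'$ projects isomorphically to the kernel of $Q_{L'}-Q_L$, and the form defining $\M(L,L',L_\infty)$ is $2(Q_{L'}-Q_L)$. The subgroup of $\Sp(\V)$ fixing $L_\infty$ pointwise consists of the maps
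\begin{equation}\label{eq:shear}
(w,x,y,z)\mapsto(w,\ x,\ y+\alpha w+sx,\ z+\gamma w-\alpha x).
\end{equation}

\section{Legendrian polygons}\label{sec:leg}

\begin{defn}
A \emph{Legendrian $n$-gon}, $n\ge4$, is a sequence $(\vec v_i)_{i\in\mathbb Z}$ in $\V$ with
\[\vec v_{i+n}=\epsilon\vec v_i,\qquad \w(\vec v_i,\vec v_{i+1})=0,\qquad \w(\vec v_{i-1},\vec v_{i+1})\ne0,\]
for a fixed $\epsilon=\pm1$, up to positive rescaling of the vectors and a global sign. Its $i$th edge is the image in $\mathbb P(\V)$ of the segment from $\vec v_{i-1}$ to $\vec v_i$. It spans the Lagrangian $L_i=\Span(\vec v_{i-1},\vec v_i)$.
\end{defn}

Identify $\V$ with $\bC^2$ by $(\zeta_1,\zeta_2)=(w+\ii y,\,z-\ii x)$. The complex determinant is then $\w-\ii\beta$, where $\beta=w\wedge x-y\wedge z$. By \cite[Section 4]{BK}, the projection $\mathbb{RP}^3\to\mathbb{CP}^1$ identifies points with co-oriented contact elements, Lagrangians with co-oriented circles, and Legendrian $n$-gons with circular $n$-gons. Two contact elements are tangent to a common circle exactly when they are \emph{incident}, that is, $\w$-orthogonal. We therefore work with the following definitions.

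\begin{defn}
A Legendrian polygon is \emph{simple} if two of its points are incident only when they lie on a common edge. It is \emph{generic} if non-adjacent vertices are not incident and non-adjacent $L_i$ are transverse. It has \emph{decreasing curvature} if non-adjacent $L_i$ are transverse and every cyclically ordered triple of pairwise non-adjacent $L_i$ has Maslov index $1$.
\end{defn}

Simple Legendrian polygons are called \emph{transverse} in \cite{BK}, where the next criterion is proved. We include the short argument.

\begin{lem}\label{lem:simple}
A Legendrian $n$-gon is simple if and only if $\epsilon=-1$ and the numbers $\w(\vec v_i,\vec v_j)$ with $2\le j-i\le n-2$ are all positive or all negative.
\end{lem}
\begin{proof}
Extend $i\mapsto\vec v_i$ affinely between integers. For $s<t<s+n$, the parameters $s,t$ are not on a common edge exactly when $\lfloor s\rfloor+1<t<\lceil s\rceil+n-1$. The set of such pairs is connected. It is preserved by $(s,t)\mapsto(t,s+n)$, which multiplies $\w(\vec v_s,\vec v_t)$ by $-\epsilon$. This proves necessity. Conversely, on this set $\w(\vec v_s,\vec v_t)$ is a convex combination of products $\w(\vec v_i,\vec v_j)$ with $0\le j-i\le n$, and some product with $2\le j-i\le n-2$ has positive weight.
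\end{proof}

We call a simple polygon \emph{positive} or \emph{negative} according to this sign. The \emph{reflection} $(w,x,y,z)\mapsto(w,x,-y,-z)$ negates $\w$ and all Maslov indices, and preserves $\beta$. In particular it exchanges the two signs.

Put $\beta_i=\beta(\vec v_{i-1},\vec v_i)$, an $n$-periodic sequence. Along the $i$th edge, the derivative of $\zeta_2/\zeta_1$ is $-\ii\beta_i/\zeta_1^2$. So the $i$th arc is collapsed when $\beta_i=0$, and the curve has a cusp at the $i$th vertex when $\beta_i\beta_{i+1}<0$. We define the \emph{number of cusps} to be the number of sign changes of $(\beta_i)$ around one period, zeros being omitted. By the next lemma, a collapsed arc of a simple polygon counts as one cusp.

\begin{lem}\label{lem:cusp}
In a simple polygon, $\beta_i=0$ implies $\beta_{i-1}\beta_{i+1}<0$. Consequently, the number of cusps is a well-defined, locally constant function on $\mathscr S_n$.
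\end{lem}
\begin{proof}
If $\beta_i=0$, then $\vec v_i=\lambda\vec v_{i-1}$ with $\lambda\in\bC\setminus\bR$. Hence
\[\w(\vec v_{i-2},\vec v_i)=\beta_{i-1}\operatorname{Im}\lambda,\qquad \w(\vec v_{i-1},\vec v_{i+1})=\beta_{i+1}\operatorname{Im}\lambda^{-1}.\]
These two numbers have the same strict sign, which gives the first claim. The number of sign changes is therefore locally constant on simple polygons, and it is invariant because $\PSp(\V)$ is connected.
\end{proof}

\section{Legendrian polygons and planar chains}\label{sec:planar}

A \emph{chain} is a sequence of points $X_k=(x_k,y_k)$ in $\bR^2$, for $0\le k\le m$. For $i\le j$ let
\[A_{ij}=X_i\times X_{i+1}+\dots+X_{j-1}\times X_j+X_j\times X_i,\]
which is twice the signed area cut off by the chord $X_iX_j$. It depends only on $X_i,\dots,X_j$, and it is linear in the ordinates when the abscissae are fixed.

\begin{defn}
A chain is \emph{area-positive} if $A_{ij}>0$ whenever $j\ge i+2$.
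\end{defn}

A \emph{lift} of a chain is a sequence $\vec v_k=(1,x_k,y_k,z_k)$ with $\w(\vec v_{k-1},\vec v_k)=0$, that is, $z_k-z_{k-1}=X_{k-1}\times X_k$. It is determined by $z_0$ and satisfies
\[\w(\vec v_i,\vec v_j)=A_{ij}.\]

\begin{prop}\label{prop:model}
Let $n\ge5$ and $m=n-3$. The moduli space of positive simple $n$-gons is homeomorphic to the space $\mathcal A$ of area-positive chains with
\[X_0=(0,0),\quad X_m=(1,0),\quad 0<x_k<1\ \ (0<k<m),\quad x_1=\tfrac12,\quad A_{0m}=1.\]
The polygon associated to a chain is given by its lift $\vec v_0,\dots,\vec v_m$ with $z_0=0$, together with $\vec v_{-1}=(0,0,1,0)$, $\vec v_{m+1}=(0,0,1,1)$ and $\epsilon=-1$.
\end{prop}
\begin{proof}
Take a positive simple polygon and choose representatives $\vec a=\vec v_{-1}$ and $\vec b=\vec v_{m+1}$. They span the Lagrangian $L_{m+2}$. We may move them to $(0,0,1,0)$ and $(0,0,1,1)$ by an element of $\Sp(\V)$, unique up to \eqref{eq:shear}. Then $\w(\vec a,\cdot)=x$ and $\w(\cdot,\vec b)=w-x$.

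The conditions on the products involving $\vec a$ or $\vec b$ say exactly that $\vec v_0,\dots,\vec v_m$ can be rescaled to have $w=1$, and that then $0=x_0<x_k<x_m=1$ for $0<k<m$. By Lemma \ref{lem:simple}, the remaining conditions say that $\vec v_0,\dots,\vec v_m$ is a lift of an area-positive chain. A unique map \eqref{eq:shear} achieves $y_0=y_m=z_0=0$.

Replacing $\vec a,\vec b$ by $\lambda\vec a,\mu\vec b$ with $\lambda,\mu>0$ multiplies
\[\frac{x_1}{1-x_1}=\frac{\w(\vec a,\vec v_1)}{\w(\vec v_1,\vec b)}\qquad\text{and}\qquad A_{0m}=\frac{\w(\vec v_0,\vec v_m)}{\w(\vec v_0,\vec b)\,\w(\vec a,\vec v_m)}\]
by $\lambda/\mu$ and $1/(\lambda\mu)$ respectively. A unique choice makes both equal to $1$. The resulting normal form depends continuously on the polygon.
\end{proof}

\section{Positivity of areas}\label{sec:pos}

\subsection{The abscissae of area-positive chains}

Call a real sequence $x=(x_0,\dots,x_m)$ \emph{realizable} if it is the sequence of abscissae of an area-positive chain.

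\begin{defn}
The sequence $x$ is \emph{admissible} if no three consecutive terms are equal and no quadruple $(x_{k-1},x_{k+1},x_k,x_{k+2})$ is weakly monotone.
\end{defn}

Both properties are preserved by negating $x$, by reversing it, and by passing to a block of consecutive terms. Put
\[d_k=x_k-x_{k-1},\qquad e_k=d_k+d_{k+1}=x_{k+1}-x_{k-1}.\]
The \emph{word} of $x$ is the sequence of signs of $(d_1,e_1,d_2,\dots,e_{m-1},d_m)$. Call a triple $(r,s,t)$ \emph{forbidden} if $r,-s,t$ are all nonnegative or all nonpositive. Then $x$ is admissible if and only if no three consecutive letters of its word form a forbidden triple. In particular, for admissible $x$,
\begin{equation}\label{eq:zero}
e_k=0\ \text{ and }\ 2\le k\le m-2\quad\Longrightarrow\quad e_{k-1}e_{k+1}<0.
\end{equation}
Indeed, in this case $d_k=-d_{k+1}\neq0$, $e_{k-1}d_k>0$ and $d_{k+1}e_{k+1}>0$.

\begin{thm}\label{thm:real}
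A sequence is realizable if and only if it is admissible.
\end{thm}

The proof uses two ways of constructing area-positive chains.

\begin{lem}\label{lem:alt}
If $e_1,\dots,e_{m-1}$ are nonzero and alternate in sign, then $x$ is realizable.
\end{lem}
\begin{proof}
We may assume $e_1>0$. Put $D_k=X_{k+1}-X_{k-1}$. The formula for the area of a quadrilateral gives
\begin{equation}\label{eq:quad}
A_{i,j+2}-A_{ij}=(X_{j+1}-X_i)\times D_{j+1}\qquad(i\le j).
\end{equation}
For the ordinates $y_k=(-1)^k$, the right side is $0$ if $j-i$ is odd, and $2(-1)^je_{j+1}>0$ if $j-i$ is even. So $A_{ij}(y)=0$ for odd $j-i$, and $A_{ij}(y)>0$ for even $j-i\ge2$.

Next choose ordinates $y'$ with $D_k=e_k(1,-k)$ for all $k$. Then $D_k\times D_l=e_ke_l(k-l)>0$ when $k<l$ have opposite parity. For odd $j-i$ we have $X_{j+1}-X_i=D_{i+1}+D_{i+3}+\dots+D_j$, so the right side of \eqref{eq:quad} is positive. Thus $A_{ij}(y')>0$ for odd $j-i\ge3$. The ordinates $y+\delta y'$ give an area-positive chain for small $\delta>0$.
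\end{proof}

\begin{lem}\label{lem:contract}
Suppose that $q\ge p+2$, that $x_p\ne x_q$, and that $x_{p+1},\dots,x_{q-1}$ lie weakly between $x_p$ and $x_q$. Let $J=[p,q]$ if they all lie strictly between, and $J=[p-1,q+1]\cap[0,m]$ otherwise. Let $x'$ be obtained by deleting $x_{p+1},\dots,x_{q-1}$. If $x'$ and $(x_j)_{j\in J}$ are realizable, then so is $x$.
\end{lem}
\begin{proof}
Lift an area-positive chain with abscissae $x'$. For $p<j<q$ insert $\vec v_j=(1-t_j)\vec v_p+t_j\vec v_q$, where $t_j\in[0,1]$ is chosen to give the abscissa $x_j$. The result is a lift of a chain with abscissae $x$.

Let $j\ge i+2$. If $i,j\in[p,q]$, then $A_{ij}=0$. If $i<p<j<q$, then $A_{ij}=(1-t_j)A_{ip}+t_jA_{iq}$, which is positive unless $i=p-1$ and $t_j=0$, when it vanishes. The case $p<i<q<j$ is symmetric. Every other $A_{ij}$ is an area of the original chain, and is positive. So $A_{ij}\ge0$, with equality only if $i,j\in J$. Now add a small positive multiple of ordinates realizing $(x_j)_{j\in J}$, extended by zero.
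\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
In an area-positive chain no three consecutive vertices are collinear, so no three consecutive abscissae are equal. The linear relation between the three plane vectors $D_k$, $X_{k+1}-X_k$, $D_{k+1}$ has first coordinate
\[e_{k+1}A_{k-1,k+1}-d_{k+1}A_{k-1,k+2}+e_kA_{k,k+2}=0.\]
If $(e_k,d_{k+1},e_{k+1})$ were forbidden, all three entries would vanish, giving three equal abscissae. So realizable sequences are admissible.

We prove the converse by induction on $m$. There is no condition for $m\le1$. For $m=2$, the area $A_{02}$ is a nonzero linear form in the ordinates. Let $x$ be admissible with $m\ge3$.

\emph{Case 1: $d_1e_1\le0$.} Then $x_1\ne x_2$ and $x_0=(1-t)x_1+tx_2$ with $t\in[0,1]$. Realize $x_1,\dots,x_m$ and put $X_0=(1-t)X_1+tX_2$. For $j\ge2$, the area $A_{0j}=(1-t)A_{1j}+tA_{2j}$ is positive, except that $A_{02}=0$, and $A_{03}=0$ if $t=1$. The derivatives of $A_{02}$ and $A_{03}$ with respect to $y_0$ are $d_2$ and $e_2$. If $t=1$, then $e_1=0$, so $d_2e_2>0$ by admissibility. A small change of $y_0$ with the sign of $d_2$ makes the chain area-positive.

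\emph{Case 2: $d_1e_1>0$ and $e_1e_2\ge0$.} We may assume $d_1,e_1>0$. Admissibility gives $d_2>0$, so $x_0<x_1<x_2$ and $x_1\le x_3$. Deleting $x_1$ could only destroy admissibility through $x_0\le x_3\le x_2\le x_4$. But then $x_1\le x_3\le x_2\le x_4$, which is excluded. So Lemma \ref{lem:contract} applies with $J=[0,2]$.

\emph{Case 3.} By symmetry under reversal, it remains to treat the case
\begin{equation}\label{eq:ends}
d_1e_1>0,\qquad e_1e_2<0,\qquad e_{m-2}e_{m-1}<0,\qquad e_{m-1}d_m>0.
\end{equation}
There is an index $k$ with $d_kd_{k+1}\ge0$. Otherwise the $d_k$ alternate in sign, with $|d_1|>|d_2|$ and $|d_m|>|d_{m-1}|$. Then $|d_k|$ is minimal at some $1<k<m$, and $(e_{k-1},d_k,e_k)$ is forbidden.

Call an interval $[p,q]$ of even length $q-p\ge2$ a \emph{zigzag} if $x$ or $-x$ satisfies
\[x_p\le x_{p+2}\le\dots\le x_q\qquad\text{and}\qquad x_q\ge x_{p+1}\ge x_{p+3}\ge\dots\ge x_{q-1}\ge x_p.\]
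Zigzags exist, since $[k-1,k+1]$ is one when $d_kd_{k+1}\ge0$. Choose a maximal one, and assume that $x$ itself satisfies the inequalities. Then $x_p<x_q$, because no three consecutive terms are equal.

We claim that deleting $x_{p+1},\dots,x_{q-1}$ leaves an admissible sequence. Since $x_p<x_q$, a violation must be one of the following.
\begin{itemize}
\item $x_{p-1}\ge x_q>x_p\ge x_{q+1}$. Then $[p-1,q+1]$ is a zigzag.
\item $x_{p-2}\le x_p\le x_{p-1}\le x_q$. Admissibility of $x$ forces $x_{p-1}>x_{p+1}$, so $[p-2,q]$ is a zigzag.
\item $x_p\le x_{q+1}\le x_q\le x_{q+2}$. Admissibility of $x$ forces $x_{q-1}>x_{q+1}$, so $[p,q+2]$ is a zigzag.
\end{itemize}
Each contradicts maximality, which proves the claim.

If $p\ge2$ or $q\le m-2$, the interval $J$ of Lemma \ref{lem:contract} is shorter than $[0,m]$, and we conclude by induction. Otherwise $(-1)^{k-p-1}e_k\ge0$ for $2\le k\le m-2$. Together with \eqref{eq:ends}, this shows that $e_1,\dots,e_{m-1}$ alternate weakly and that $e_1,e_{m-1}\neq0$. By \eqref{eq:zero} none of them vanishes, and Lemma \ref{lem:alt} applies.
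\end{proof}

\subsection{Connected components}

We need a standard fact about convex fibers.

\begin{lem}\label{lem:convex}
Let $B$ be a metric space, and let $U\subset B\times\bR^d$ be an open set whose fibers over $B$ are all nonempty and convex. Then $U$ is homeomorphic to $B\times\bR^d$.
\end{lem}
\begin{proof}
Forgetting one coordinate at a time reduces the statement to $d=1$. A partition of unity gives a continuous section $s$. Let $\rho$ be the minimum of $1$ and the distance to the complement of $U$. The map $(b,t)\mapsto\bigl(b,\int_{s(b)}^t d\tau/\rho(b,\tau)\bigr)$ is continuous, and on each fiber it is an increasing bijection onto $\bR$. Hence it is a homeomorphism.
\end{proof}

Fix $m\ge2$. Let $\mathcal X$ be the set of admissible sequences with $x_0=0$, $x_1=\frac12$, $x_m=1$ and all other terms in $(0,1)$. It is open in $\bR^{m-2}$, and its words begin and end with $++$.

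Call a word of length $2m-1$ \emph{good} if it begins and ends with $++$ and has no forbidden triple. Equivalently, it consists of runs of $+$ and runs of $-$, alternately, starting and ending with $+$, where each run has length at least two and consecutive runs are separated by at most one $0$. A good word with $2h+1$ runs exists exactly when $2(2h+1)\le2m-1$, that is, when $0\le 2h\le m-2$.

The number of runs is locally constant on $\mathcal X$, since every zero lies between opposite signs. Let $\mathcal X_h$ be the subset where it equals $2h+1$.

\begin{prop}\label{prop:base}
For $0\le2h\le m-2$, the set $\mathcal X_h$ is homeomorphic to $\bR^{m-2}$.
\end{prop}
\begin{proof}
For $1\le j\le m-1$, let $B_j$ be the set of $(x_2,\dots,x_j)\in(0,1)^{j-1}$ for which the word of $(0,\frac12,x_2,\dots,x_j)$ is the beginning of a good word with $2h+1$ runs. Then $B_1$ is a point. Also $B_{m-1}=\mathcal X_h$, because $x_m=1$ always contributes the letters $++$. We claim that each fiber of $B_{j+1}\to B_j$ is a nonempty interval. This implies that each $B_j$ is a projection of $\mathcal X_h$, hence open, and Lemma \ref{lem:convex} finishes the proof.

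If $d_j=0$, the next two letters must both be opposite to $e_{j-1}$, so the fiber is $(0,x_j)$ or $(x_j,1)$. Suppose that $d_j>0$; the case $d_j<0$ is the same with signs exchanged. As $x_{j+1}$ decreases from $1$ to $0$, the signs of $(e_j,d_{j+1})$ run through
\[(+,+),\quad(+,0),\quad(+,-),\quad(0,-),\quad(-,-).\]
For $j=1$ only the first three occur. In either case, every pair which can come next in a good word occurs, so the fiber is nonempty.

Let $g$ be the number of runs required after the one containing $d_j$, and let $2r=2(m-j-1)$ be the number of letters after $d_{j+1}$. If $g=0$, only the first pair can be completed. If $g\ge1$, the five pairs need respectively at least $2g$, $2g$, $2g-1$, $2g-1$ and $2g-2$ further letters. So the first four can be completed exactly when $g\le r$, and the fifth exactly when $g\le r+1$, except that the last two are excluded when $d_j$ starts its run. In all cases the allowed pairs are consecutive in the list, so the fiber is an interval.
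\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The reflection exchanges the two signs and preserves the number of cusps, so it suffices to consider positive polygons. We use the model $\mathcal A$ of Proposition \ref{prop:model}, with $m=n-3$.

By Theorem \ref{thm:real}, the abscissae define a surjection $\mathcal A\to\mathcal X$, since ordinates can be normalized by adding an affine function of $x$ and scaling. The coefficient of $y_1$ in $A_{0m}$ is $-x_2\ne0$, so the equation $A_{0m}=1$ expresses $y_1$ affinely in terms of $y_2,\dots,y_{m-1}$. Thus $\mathcal A$ is an open subset of $\mathcal X\times\bR^{m-2}$ with nonempty convex fibers. By Lemma \ref{lem:convex} and Proposition \ref{prop:base}, its components are the preimages $\mathcal A_h$ of the $\mathcal X_h$, for $0\le2h\le n-5$, and each is homeomorphic to $\bR^{2(n-5)}$.

It remains to show that the polygons in $\mathcal A_h$ have $2h+2$ cusps. By Lemma \ref{lem:cusp} we may check this on one polygon, which we choose with all $d_k\ne0$. Every run contains some $d_k$, so $d_1,\dots,d_m$ has $2h$ sign changes and starts and ends with $+$. Applying the symplectic map $\mathrm{diag}(\tau^{-1},\tau^{-1},\tau,\tau)$ amounts to replacing $\beta$ by a positive multiple of $w\wedge x-\tau^4y\wedge z$. For small $\tau$, the number $\beta_k$ then has the sign of $d_k$ for $1\le k\le m$. From
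\[\vec v_m=(1,1,0,1),\quad \vec v_{m+1}=(0,0,1,1),\quad \vec v_{m+2}=-\vec e_3,\quad \vec v_{m+3}=-\vec e_1\]
we get $\beta_{m+1}>0$, $\beta_{m+2}<0$ and $\beta_{m+3}=0$. This makes $2h+2$ sign changes around the cycle.
\end{proof}

\begin{example}
The chain $(0,0),(3,0),(2,1),(1,0),(4,0)$ is area-positive, with all six areas $A_{ij}$ equal to $2$ or $3$. After dividing the abscissae by $4$, it gives a simple heptagon with four cusps. By Theorem \ref{thm:two}, its curvature is neither increasing nor decreasing. So the result of \cite{BK} on hexagons already fails for $n=7$.
\end{example}

\section{Decreasing curvature}\label{sec:dec}

Throughout this section $m=n-3$. When $L_{m+2}=L_\infty$, the edges not adjacent to it are $L_1,\dots,L_m$, and we write $Q_k=Q_{L_k}$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Consider a positive simple polygon in the planar model. For $1\le k\le m$, the Lagrangian $L_k$ is transverse to $L_\infty$ exactly when $d_k\ne0$. In that case the coefficient of $x^2$ in $Q_k$ is the slope of $X_{k-1}X_k$. Since $L_k\cap L_{k+1}$ is spanned by $\vec v_k$, we obtain, when $d_kd_{k+1}\neq0$,
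\begin{equation}\label{eq:step}
Q_{k+1}-Q_k=\frac{A_{k-1,k+1}}{d_kd_{k+1}}\,(x-x_kw)^2.
\end{equation}
If there are two cusps, then all $d_k>0$, and $Q_j-Q_i$ is positive definite for $j\ge i+2$. The sign and the number of cusps are unchanged by cyclic relabeling, so any edge can play the role of $L_\infty$. Hence the polygon is generic and has decreasing curvature.

On $\mathscr P_n$, the signs appearing in Lemma \ref{lem:simple} are locally constant. By Lemma \ref{lem:cusp}, the positive simple polygons with two cusps therefore form an open and closed subset of $\mathscr P_n$. It is a ball by Theorem \ref{thm:main}.

Conversely, let $n\ge6$ and take a simple polygon with decreasing curvature. If it is positive, then $Q_{k+2}-Q_k$ is positive definite for $1\le k\le m-2$. By \eqref{eq:step}, all products $d_kd_{k+1}$ are positive, so there are two cusps. If it were negative, its reflection would be positive with all $Q_{k+2}-Q_k$ negative definite. Then all products $d_kd_{k+1}$ would be negative, giving $2h=m-1$, which is impossible.
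\end{proof}

Call the sequence $(L_i)$ of a polygon with decreasing curvature a \emph{decreasing cycle}. It determines the vertices $L_i\cap L_{i+1}$. To recover the polygon one chooses one of two segments in each projective line $\mathbb P(L_i)$, and all $2^n$ choices are allowed. The choice in $\mathbb P(L_{m+2})$ is equivalent to an orientation of $L_{m+2}$, and we call a cycle with this choice \emph{oriented}.

\begin{prop}\label{prop:cycles}
For $n\ge6$, the group $\PSp(\V)$ acts freely on oriented decreasing cycles, and the quotient is a disjoint union of $n-3$ open balls of dimension $2(n-5)$.
\end{prop}
\begin{proof}
Normalize so that $L_{m+2}=L_\infty$, with a fixed orientation, and $Q_1=0$. The remaining symmetry group is $\GL^+(L_\infty)/\{\pm I\}$. For $0\le k\le m$ consider the line $\ell_k=L_\infty\cap\vec v_k^\perp$. Transversality of $L_{k+1}$ and $L_\infty$ gives $\ell_k\ne\ell_{k+1}$. Moreover $\ell_m\ne\ell_0$, as these are the vertices $\vec v_{m+1}$ and $\vec v_{-1}$. For $1\le k\le m-1$ we have
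\[Q_{k+1}-Q_k=\pm\,\w(\vec a_k,\cdot)^2,\]
where $\vec a_k$ spans $\ell_k$ and is unique up to sign. Since $m\ge3$ and each $Q_{k+2}-Q_k$ is positive definite, all these forms carry the sign $+$.

Conversely, take any lines $\ell_0,\dots,\ell_m$ in $L_\infty$ with cyclically consecutive ones distinct, and generators $\vec a_k$. Define $L_1,\dots,L_m$ by the formula above with the sign $+$. Put
\[L_0=\ell_0\oplus(L_1\cap\ell_0^\perp),\qquad L_{m+1}=\ell_m\oplus(L_m\cap\ell_m^\perp).\]
We check that this is a decreasing cycle. Consecutive Lagrangians meet in a line, and $Q_j-Q_i$ is positive definite for $j\ge i+2$. A nonzero vector $\vec v\in L_0\cap L_j$ with $2\le j\le m$ would satisfy $(Q_j-Q_1)(\vec v)=0$, whereas $(Q_j-Q_1)(\vec v)\ge\w(\vec a_1,\vec v)^2>0$. Likewise $L_{m+1}$ is transverse to $L_1,\dots,L_{m-1}$. Finally $L_0+L_{m+1}=\V$, because $\ell_0\ne\ell_m$.

The cocycle identity shows that the required Maslov indices among $L_1,\dots,L_m,L_\infty$ equal $1$. The same argument applies after adding the Lagrangians with forms $Q_1-t\,\w(\vec a_0,\cdot)^2$ and $Q_m+t\,\w(\vec a_m,\cdot)^2$. These converge to $L_0$ and $L_{m+1}$ as $t\to+\infty$, which handles the remaining triples.

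Fix a Euclidean structure on $L_\infty$. A unique element of $\GL^+(L_\infty)/\{\pm I\}$ takes $\pm\vec a_1$ and $\pm\vec a_2$ to $\pm\vec e_3$ and $\pm\vec e_4$. The moduli are then the $m-3$ lengths $|\vec a_3|,\dots,|\vec a_{m-1}|$ and the oriented angles $\theta_k\in(0,\pi)$ from $\ell_k$ to $\ell_{k+1}$, with $k$ taken modulo $m+1$. The only constraints are
\[\theta_1=\pi/2,\qquad \theta_0+\dots+\theta_m=r\pi,\quad r\in\{1,\dots,m\}.\]
Each $r$ gives a nonempty, relatively open convex set of dimension $(m-3)+(m-1)=2(n-5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Choosing the other $n-1$ segments makes $\mathscr D_n$ a covering of degree $2^{n-1}$ of the quotient in Proposition \ref{prop:cycles}. A covering of a ball is trivial, which gives the count.

By Theorem \ref{thm:two}, the simple polygons lie in a single component $C$. For them $x_0<\dots<x_m$, so $\ell_0,\dots,\ell_m$ wind exactly once around $\mathbb P(L_\infty)$ in one direction or the other. Thus $r\in\{1,m\}$ on $C$, and so these lines are distinct throughout $C$. This means that $\vec v_{-1}$ is never incident to any of $\vec v_1,\dots,\vec v_m$. By relabeling, the same holds for every vertex. The signs in Lemma \ref{lem:simple} are therefore constant on $C$, and all of $C$ is simple.
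\end{proof}

Reversing the orientation of $L_{m+2}$ replaces $r$ by $m+1-r$. We obtain:

\begin{cor}\label{cor:TW}
For $n\ge6$, the moduli space of decreasing cycles of length $n$ has exactly $\lfloor n/2\rfloor-1$ connected components.
\end{cor}

Under the isomorphism $\PSp(4,\bR)\cong\mathsf{SO}_0(2,3)$, decreasing cycles are the marked light-like polygons of \cite{TW}. For $n=6$ we recover the two components found there.

\section{Generic polygons}\label{sec:wild}

We first show that families of points can be joined into families of generic polygons. In this section we write vectors of $\V$ as $(\xi,\eta)$, with $\xi=(x,z)$ and $\eta=(-y,-w)$, so that $\w=\xi\cdot\eta'-\eta\cdot\xi'$.

\begin{lem}\label{lem:join}
Let $\vec u_i=(\xi_i,\eta_i)$, for $1\le i\le N$ with $N\ge3$, depend continuously on a point of a compact space $K$. Suppose that for $i\ne j$ the numbers $\w(\vec u_i,\vec u_j)$, $\xi_i\times\xi_j$ and $\xi_i\cdot\xi_j$ never vanish. Then there is a continuous family of generic $3N$-gons over $K$ having the $\vec u_i$ as every third vertex.
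\end{lem}
\begin{proof}
Let $\delta>0$ be small, let $t_i=i\delta$, and let $M_i=\{(t_i\eta,\eta):\eta\in\bR^2\}$. These are pairwise transverse Lagrangians. With $R$ the rotation by $\pi/2$, put
\[\vec b_{ij}=\bigl(t_iR(\xi_j-t_i\eta_j),\ R(\xi_j-t_i\eta_j)\bigr)\in M_i\cap\vec u_j^\perp.\]
Consider the Legendrian polygon $\dots,\vec u_i,\vec b_{ii},\vec b_{i,i+1},\vec u_{i+1},\dots$, with indices modulo $N$. Uniformly on $K$,
\[\w(\vec u_k,\vec b_{ij})=\xi_k\cdot R\xi_j+O(\delta),\qquad \w(\vec b_{ij},\vec b_{kl})=(t_i-t_k)\bigl(\xi_j\cdot\xi_l+O(\delta)\bigr).\]
The first is nonzero for $k\ne j$ and the second for $k\ne i$. So non-adjacent vertices are not incident.

The edges span the $M_i$ and planes $\Span(\vec u_j,\vec b_{ij})$. As $\delta\to0$, such a plane converges to $\Span(\vec u_j,(0,R\xi_j))$, and these limits are transverse for distinct $j$. For $k\ne i$, the map $(\xi,\eta)\mapsto\xi-t_k\eta$ has kernel $M_k$. It sends $\vec u_j$ and $\vec b_{ij}$ to the independent vectors $\xi_j+O(\delta)$ and $(t_i-t_k)(R\xi_j+O(\delta))$. So non-adjacent edges are transverse.
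\end{proof}

Call a configuration $p_1,\dots,p_N$ in $\bR^3$ \emph{uniform} if any three of its vectors are independent. Its \emph{realization space} $\mathcal R$ consists of the configurations with the same signs $\det(p_i,p_j,p_k)$ up to a global sign, modulo $\GL(3,\bR)$ and positive rescaling of the vectors. We use Mnëv's universality theorem in the following form: \emph{every finite simplicial complex is homotopy equivalent to the realization space of a uniform configuration} (\cite{Mnev}; see also \cite[Section 8.6]{OM}).

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Choose a homotopy equivalence $K\to\mathcal R$. Normalizing the first four vectors and the lengths of the others, we represent it by a continuous family $p_1,\dots,p_N$ over $K$. By compactness, all the estimates below hold uniformly on $K$.

Appending $p_1+\delta p_2+\delta^2p_3$ with small $\delta$ keeps the family uniform; this is the usual lexicographic extension. Do this three times, with successively smaller parameters. Identify $\bR^3$ with $\{w=0\}\subset\V$ so that the three new vectors become $\vec e_2,\vec e_3,\vec e_4$. By uniformity, for $i\neq j$ we have $\w(p_i,p_j)\ne0$, $x(p_i)\ne0$ and $\xi(p_i)\times\xi(p_j)\ne0$.

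For each triple $i<j<k\le N$ and each choice of three signs, take the linear form on $\bR^3$ with values $\pm1,\pm\delta,\pm\delta^2$ at $p_i,p_j,p_k$. For small $\delta$, it vanishes on none of the $N+3$ vectors. List all these forms twice, as $f_2,\dots,f_M$, and put $f_1=f_2$. Define
\[\vec q_l=\bigl(f_l(\vec e_4),\,-f_l(\vec e_3),\,f_l(\vec e_2),\,\pm T^l\bigr),\]
where $T$ is large and the two copies of each form receive opposite signs. Then $\w(\vec q_l,p_i)=f_l(p_i)\ne0$. For $k<l$, the product $\w(\vec q_k,\vec q_l)$ is dominated by the term $\pm f_k(\vec e_4)T^l$, so it is nonzero. In particular:
\begin{itemize}
\item[($*$)] for every triple $i<j<k$, the forms $\w(\vec q_l,\cdot)$ with $l\geq2$ realize all sixteen patterns of strict signs on $(\vec q_1,p_i,p_j,p_k)$.
\end{itemize}

All the vectors $p_i$ and $\vec q_l$ have $x\ne0$, and for large $T$ their ratios $z/x$ are distinct. After applying the symplectic map $\mathrm{diag}(\tau^{-1},1,1,\tau)$ with small $\tau$, their projections $\xi$ are nearly horizontal, so no two are orthogonal. Lemma \ref{lem:join} now gives a map from $K$ to a component $C$ of $\mathscr P_n$, where $n=3(N+M)$.

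For any polygon in $C$, keep the names $p_i,\vec q_l$ for the corresponding vertices. The signs of their symplectic products are constant on $C$, so ($*$) holds throughout $C$. Hence $\vec q_1,p_i,p_j,p_k$ are always independent: otherwise, some $\w(\vec q_l,\cdot)$ would be positive on every nonzero term of a linear relation between them. Their determinant therefore has constant sign on $C$.

It follows that the images of $p_1,\dots,p_N$ in $\V/\bR\vec q_1$ define a continuous map $C\to\mathcal R$. On the family we constructed, $w(\vec q_1)\ne0$, so this quotient is identified with $\{w=0\}$. The composition $K\to C\to\mathcal R$ is thus the original homotopy equivalence. Composing with a homotopy inverse $\mathcal R\to K$ completes the proof.
\end{proof}

\end{document}
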